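\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algo}{Algorithm}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\CUT}{\textsc{Cutoff}}

\title{The Competitive Ratio of Scheduling with Testing\\ on Parallel Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In scheduling with testing, a job either runs for a known upper limit or is first tested for one unit of time and then runs for a hidden, possibly shorter, processing time. We determine the optimal deterministic competitive ratio for minimizing the makespan non-preemptively on identical parallel machines. As the number of machines grows, it tends to $1+2/\sqrt3\approx 2.1547$. The best previous bounds were $2$ and $2.5276$. Our algorithm is also optimal at every load: for each $k\ge3$, on instances with more than $k-1$ and at most $k$ nontrivial jobs per machine, it achieves the best possible limiting ratio $1+\sqrt{1+1/k}$. Finally, we show that job-dependent testing times make the problem strictly harder, by proving a lower bound of $1+\sqrt{3/2}\approx2.2247$.
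\end{abstract}

\section{Introduction}

D\"urr, Erlebach, Megow and Mei\ss{}ner~\cite{DEMM} introduced an adversarial model in which a scheduler can spend machine time to learn about a job and to shorten it. They studied one machine, found the optimal competitive ratios for the makespan, and proposed parallel machines and job-dependent testing times for further study.

On parallel machines the makespan problem combines two difficulties. First, the algorithm may take the wrong decision about testing a job. On one machine this costs a factor of $\varphi\approx1.618$, the golden ratio. Second, it must choose a machine for a job before it knows the job's length. This alone costs a factor of $2-1/m$ on $m$ machines. Albers and Eckl~\cite{AE21} began the study of the combined problem and asked for the gap between their upper and lower bounds to be closed. For unit tests, their upper bound of $3$ was later reduced to $2.8081$~\cite{GL} and to $2.5276$~\cite{GFL}. The lower bound remained below $2$ for every $m$, so it was not known whether the first difficulty adds anything to the second.

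We show that it does, and we determine how much.

\subsection{Motivation and applications}

The tests in~\cite{DEMM} model operations such as optimizing a program, compressing a file or diagnosing a fault. Such work is often shared among several processors or technicians, and a batch is done only when its last job is done. The result of a test may be tied to the place where it was made: the optimized program is in one processor's memory, or the device lies open on one workbench. The job then has to be finished there. This is the non-preemptive model of~\cite{AE21}, which we study.

If a tested job may instead be executed later and on another machine, the optimal ratio tends to $2$~\cite{AE21}. Our result therefore gives the exact worst-case price of keeping a job together with its test.

\subsection{Our contribution}

For an integer $k$ let $\rho_k=1+\sqrt{1+1/k}$. Call a job \emph{nontrivial} if its upper limit is at least the unit testing time, and let $n_1$ be the number of such jobs. We give a deterministic algorithm, \CUT, that is $\rho_k$-competitive for $k=\max\{3,\lceil n_1/m\rceil\}$ and every~$m$. We also prove that, for every $k\geq 3$ and $m\ge2k^2$, no deterministic algorithm has a ratio below $\rho_k-1/(km)$ on these instances. The worst case is $k=3$, which gives $\rho_3=1+2/\sqrt3$. Table~\ref{tab} summarizes the results.

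\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
 & previous bounds & lower bound & upper bound\\ \hline
unit tests & $2$ and $2.5276$ & $2.1547$ (Thm~\ref{thm:lb}) & $2.1547$ (Thm~\ref{thm:ub})\\
unit tests, $\lceil n_1/m\rceil=k\ge3$ & & $\rho_k$ (Thm~\ref{thm:lb}) & $\rho_k$ (Thm~\ref{thm:ub})\\
job-dependent tests & $2$ and $2.8019$ & $2.2247$ (Thm~\ref{thm:gen}) & $2+2t_{\max}/\OPT$ (Prop~\ref{prop:gen})
\end{tabular}
\caption{Deterministic bounds for the makespan as $m\to\infty$. Here $t_{\max}$ is the largest testing time.}
\label{tab}
\end{table}

The constant comes from a single decision. Suppose that a job with upper limit $u>k$ starts at time $k$, and that the optimum is $k$ if this job is short. Running it untested risks the ratio $(k+u)/k$. Testing it risks the ratio $(k+1+u)/u$. Both equal $\rho_k$ for $u=\sqrt{k(k+1)}$. We show that an adversary can create this situation for every $k\ge3$, and that a counting argument rules it out for $k=2$.

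A matching algorithm has to take the start time of a job into account when deciding whether to test it. The difficulty is that an untested job with a large upper limit blocks a machine and can delay the jobs after it. We therefore skip such tests only when little work remains. The threshold on the remaining work must be large enough to protect the tested jobs and small enough to limit the damage done by the untested ones. One value meets both requirements.

We do not settle the problem with job-dependent testing times. There we raise the lower bound to $\rho_2$, but our upper bound improves on $2.8019$ only when $t_{\max}\le0.4\cdot\OPT$.

\paragraph{Organization of the paper.}
Section~\ref{sec:pre} defines the problem and proves two lemmas on list schedules. Section~\ref{sec:det} contains the algorithm and the matching lower bound. Section~\ref{sec:gen} treats job-dependent testing times.

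\subsection{Related work}

The closest work is that of Albers and Eckl~\cite{AE21}. For job-dependent and for unit tests, they obtain limiting ratios of $3.1016$ and $3$. Gong and Lin~\cite{GL} improve these to $2.9513$ and $2.8081$, and Gong et al.~\cite{GFL} to $2.8019$ and $2.5276$; see~\cite{GCLW} for an overview. The algorithm Uniform-SBS of~\cite{AE21} applies Graham's list scheduling~\cite{Gra} in order of non-increasing upper limits, and tests the jobs above a fixed threshold. We use the same order and add a stopping rule that depends on time.

The lower bound $2-1/m$ of~\cite{AE21} hides one long job among many short ones, as in non-clairvoyant scheduling~\cite{SWW}. We reuse this idea in Section~\ref{sec:gen}. Both of our adversaries also use the device of~\cite{DEMM} that makes a job long if it is tested and short otherwise. Lower bounds above $2$ were known for job-dependent tests in the harder \emph{fully online} variant, where jobs are revealed one by one~\cite{AE21,GCLW}. In our problem all jobs are known from the start.

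Most other work concerns the sum of completion times. It covers job-dependent tests~\cite{AE20}, weights and parallel machines~\cite{BS}, obligatory tests~\cite{DEL,LL}, and exact asymptotic ratios on one machine for obligatory tests and for a common upper limit~\cite{Roz}. Levi, Magnanti and Shaposhnik~\cite{LMS} study a stochastic model. The wider area of explorable uncertainty goes back to Kahan~\cite{Kah}.

\section{Preliminaries}\label{sec:pre}

\paragraph{Problem definition.}
There are $m$ identical machines and $n$ jobs, all available at time~$0$. Job $j$ has a known upper limit $u_j>0$ and a hidden processing time $p_j\in[0,u_j]$. It occupies one machine without interruption, for $u_j$ time units if it is untested and for $1+p_j$ time units if it is tested. The value $p_j$ is revealed when the test ends. The objective is to minimize the makespan.

One can also consider a model with \emph{immediate feedback}, where the algorithm assigns jobs one at a time and learns $p_j$ as soon as it decides to test $j$. This can only help the algorithm. Our algorithms do not need such feedback, and our lower bound for unit tests holds even with it.

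\paragraph{The optimal offline solution.}
With full information, job $j$ takes time $q_j=\min\{u_j,1+p_j\}$, which we call its \emph{size}. We write $C=\OPT$ for the optimal makespan for these sizes. The algorithm knows the lower bound $\tau_j=\min\{1,u_j\}\le q_j$.

\paragraph{Performance analysis.}
An algorithm is $\rho$-competitive if its makespan is at most $\rho C$ on every instance. The \emph{excess} $e_j\ge0$ of job $j$ is the time the algorithm spends on it minus $q_j$. A tested job with positive excess is called \emph{wasteful}. Then
\begin{equation}\label{eq:excess}
q_j=u_j\le C\text{ and }e_j\le1\quad\text{if $j$ is wasteful},\qquad
e_j\le u_j-\tau_j\quad\text{if $j$ is untested}.
\end{equation}

\paragraph{List schedules.}
Index the jobs so that $u_1\ge\dots\ge u_n$. In a list schedule each job, in this order, starts on the machine that becomes free first. Let $S_j$ be the start time of job $j$, and let
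\[
R_j=\frac1m\sum_{h\ge j}\tau_h
\]
be the known remaining work per machine, including job $j$.

Fix a job $\ell$ and call the jobs $1,\dots,\ell-1$ its \emph{predecessors}. Let $Q_i$ and $E_i$ be the total size and the total excess of the predecessors on machine $i$. No machine is free before $S_\ell$, so
\begin{equation}\label{eq:start}
S_\ell\le Q_i+E_i\qquad\text{for every machine }i .
\end{equation}
The next two lemmas provide good machines on which to apply this bound.

\begin{lemma}\label{lem:avg}
The average of $Q_1,\dots,Q_m$ is at most $C-R_\ell$.
\end{lemma}
\begin{proof}
All jobs together have size at most $mC$, and the jobs $\ell,\dots,n$ have total size at least $mR_\ell$.
\end{proof}

\begin{lemma}\label{lem:light}
There is a machine $i$ with $Q_i\le C$ on which every predecessor has size at most $C-\tau_\ell$.
\end{lemma}
\begin{proof}
Call a predecessor \emph{heavy} if its size exceeds $C-\tau_\ell$, and let $g$ be the number of heavy predecessors. Each of the jobs $1,\dots,\ell$ has size at least $\tau_\ell$. In an optimal schedule a heavy job therefore shares its machine with no other of these jobs. Since $\ell$ needs a machine, $g<m$. The other predecessors lie on the remaining $m-g$ machines, so their total size is at most $(m-g)C$. In the list schedule at least $m-g$ machines hold no heavy job, and one of them has $Q_i\le C$.
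\end{proof}

\section{Deterministic Algorithms}\label{sec:det}

\subsection{Algorithm \CUT}

Recall that $n_1$ is the number of jobs with $u_j\ge1$. The algorithm uses the parameters
\[
k=\max\{3,\lceil n_1/m\rceil\},\qquad c=\sqrt{1+1/k},\qquad \rho=1+c,\qquad \kappa=c/\rho .
\]
Call job $j$ \emph{late} if
\[
R_j\le\kappa\qquad\text{and}\qquad S_j+1+u_j>\rho\max\{u_j,k\}.
\]
Both conditions can be checked when $j$ starts.

\begin{algo}[\CUT]
Build a list schedule in order of non-increasing upper limits. Test every job until reaching the first job $f$ that is late or has $u_f\le8/5$. Run $f$ and all subsequent jobs untested.
\end{algo}

The algorithm runs in time $O(n\log n)$. We say that it \emph{stops early} if $f$ exists and $u_f>8/5$. In that case $f$ is late.

We first collect some facts. Since $(c-1)(c+1)=1/k$ and $1<c\le2/\sqrt3$, we have
\begin{equation}\label{eq:id}
1-\kappa=\frac{\kappa}{c}=\frac1\rho=k(c-1),\qquad \frac12<\kappa<0.54 .
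\end{equation}
Some machine of an optimal schedule holds $\lceil n_1/m\rceil$ jobs of size at least $1$. Thus $k=3$ if $C<3$, and $C\ge k$ if $C\ge3$. By~\eqref{eq:id},
\begin{equation}\label{eq:target}
2C+\tfrac25\;\le\;2C+1-\kappa\;\le\;\rho C\qquad\text{if }C\ge3 .
\end{equation}
Every late job $j$ satisfies
\begin{equation}\label{eq:late}
S_j+1>c\max\{u_j,k\}.
\end{equation}
Finally, suppose that the algorithm does not stop early. Then wasteful jobs have size more than $8/5$, and untested jobs have upper limit at most $8/5$. By~\eqref{eq:excess},
\begin{equation}\label{eq:regular}
e_j\le\min\{1,\tfrac58q_j\}\ \text{ for all }j,\qquad e_j\le\tfrac35\ \text{ for untested }j .
\end{equation}
In this case Lemma~\ref{lem:avg} and~\eqref{eq:start} give $S_\ell\le\frac{13}8C$ for every job $\ell$.

We begin with instances that have a small optimum.

\begin{lemma}\label{lem:small}
If $C<3$, then \CUT\ does not stop early, and every job completes by time $\rho C$.
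\end{lemma}
\begin{proof}
Here $k=3$ and $\rho>2.15$. We claim that every job $\ell$ with $u_\ell\ge1$ satisfies one of the following.
\begin{itemize}
\item[(a)] $S_\ell\le C-1$.
\item[(b)] $S_\ell\le C$ and $u_\ell\le C-1$.
\item[(c)] $S_\ell\le8/5$, $u_\ell\le8/5$ and $C\ge2$.
\end{itemize}
If $\ell\le m$, then $S_\ell=0$ and (a) holds. Let $\ell>m$. An optimal schedule puts at most two of the jobs $1,\dots,\ell$ on each machine. If $s$ of its machines hold exactly one of them, then $\ell\le2m-s$. In the algorithm's schedule every machine holds a predecessor of $\ell$. If $\sigma$ machines hold exactly one, then $\ell-1\ge2m-\sigma$. Hence $\sigma>s$.

So some predecessor $j$ is the only predecessor on its machine in the algorithm's schedule, but shares its machine with another of the jobs $1,\dots,\ell$ in the optimal schedule. Then $1\le q_j\le C-1$ and $S_\ell\le q_j+e_j$. If $j$ is tested and not wasteful, we get (a). If $j$ is wasteful, then $u_\ell\le u_j=q_j$ and we get (b). If $j$ is untested, then $f\le j$ starts at time $0$ and is not late, by~\eqref{eq:late}. Thus $u_\ell\le u_j\le u_f\le8/5$, and we get (c). This proves the claim.

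Suppose that the algorithm stops early, and apply the claim to $f$. Case (a) contradicts~\eqref{eq:late}. Case (b) gives $S_f+1+u_f\le2C<3\rho$, so $f$ would not be late. Case (c) contradicts $u_f>8/5$. Hence the algorithm does not stop early, and~\eqref{eq:regular} applies.

Consider a job $\ell$ with $u_\ell\ge1$. It runs for at most $q_\ell+1\le\min\{C,u_\ell\}+1$ time units, so it completes by $2C$ in cases (a) and (b). In case (c) it is untested and completes by $16/5\le2C$.

Now let $u_\ell<1$, so that $u_\ell=q_\ell=\tau_\ell$. If $C\ge2$, the job completes by $\frac{13}8C+1\le\rho C$. If $C<2$, take the machine $i$ of Lemma~\ref{lem:light}. Only jobs of size at least $1$ can have positive excess, and machine $i$ holds at most one such predecessor. If it holds none, then $S_\ell\le C$. If it holds one, then $S_\ell\le C+1$ and $1\le C-u_\ell$. In both cases $S_\ell+u_\ell\le2C$.
\end{proof}

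The next lemma shows that the threshold $\kappa$ is large enough.

\begin{lemma}\label{lem:tested}
If $C\ge3$, then every tested job completes by time $\rho C$.
\end{lemma}
\begin{proof}
Let $\ell$ be tested, and write $S=S_\ell$ and $u=u_\ell>8/5$. All predecessors are tested and have upper limit at least $u$. If $u>C$, none of the jobs $1,\dots,\ell$ is wasteful. Then $S\le C$ by Lemma~\ref{lem:avg}, and $\ell$ completes by $2C$.

Let $u\le C$. We show that $S+1+u\le\rho C$. Job $\ell$ is not late. If $R_\ell\le\kappa$, this means that $S+1+u\le\rho\max\{u,k\}\le\rho C$. So assume $R_\ell>\kappa$ and put $D=C-\kappa$. By Lemma~\ref{lem:avg}, some machine has $Q_i\le D$. It holds at most $\lfloor D/u\rfloor$ wasteful predecessors, so
\[
S\le D+\lfloor D/u\rfloor .
\]
By~\eqref{eq:target} it suffices to prove that $S+u\le2C-\kappa=2D+\kappa$.

\emph{Case 1: $u\le D/2$.} Then $D\ge16/5$. The bound $S+u\le D+D/u+u$ is convex in $u\in[8/5,D/2]$. Its values at the endpoints are $\frac{13}8D+\frac85$ and $\frac32D+2$. Both are at most $2D+\frac25<2D+\kappa$.

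\emph{Case 2: $D/2<u\le C-1$.} Then $S\le D+1$, so $S+u\le D+C=2C-\kappa$.

\emph{Case 3: $C-1<u\le D$.} Every wasteful predecessor has size more than $C-1$, so the machine of Lemma~\ref{lem:light} holds none. Hence $S\le C$ and $S+u\le C+D$.

\emph{Case 4: $D<u\le C$.} Then $S\le D$ and $S+u\le D+C$.
\end{proof}

\begin{lemma}\label{lem:untested}
If $C\ge3$ and \CUT\ does not stop early, then every untested job completes by time $\rho C$.
\end{lemma}
\begin{proof}
Let $\ell$ be untested, so $u_\ell\le8/5$. If $C\ge16/5$, it completes by $\frac{13}8C+\frac85\le2C+\frac25$.

Otherwise take a machine with $Q_i\le C<16/5$. Jobs with positive excess have size at least $1$, and wasteful jobs have size more than $8/5$. So the predecessors with positive excess on this machine are either at most three untested jobs, or one wasteful job and at most one untested job. By~\eqref{eq:regular}, $E_i\le9/5$. Thus $\ell$ completes by $C+\frac{17}5\le2C+\frac25$. In both cases~\eqref{eq:target} finishes the proof.
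\end{proof}

It remains to show that $\kappa$ is small enough.

\begin{lemma}\label{lem:early}
If \CUT\ stops early, then every untested job completes by time $\rho C$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:small} we have $C\ge3$, and hence $C\ge k$. Write $u=u_f$, $T=S_f$ and $R=R_f\le\kappa$. Let $\ell\ge f$ and $S=S_\ell$. Job $\ell$ completes at time $S+u_\ell\le S+u$.

We start with two observations. First,
\begin{equation}\label{eq:ucC}
u\le cC .
\end{equation}
Indeed, if $u>C$, then no job is wasteful and $T\le C$. By~\eqref{eq:late}, $cu<T+1\le C+1\le c^2C$. Second, at most $mR$ untested jobs have upper limit at least $1$. Each of them has excess at most $u-1$, and the other untested jobs have no excess. If $W$ is the number of wasteful jobs, averaging~\eqref{eq:start} over the machines gives
\begin{equation}\label{eq:crude}
S\le C+W/m+R(u-1).
\end{equation}

\emph{Case 1: $u\le C/2$.} Then $C\ge16/5$. The tested jobs have total size at most $m(C-R)$, and each wasteful job has size at least $u$. Therefore
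\[
S+u\le F(u,R):=C+\frac{C-R}{u}+R(u-1)+u .
\]
The function $F$ is convex in $u\in[8/5,C/2]$ and affine in $R\in[0,\kappa]$, so it suffices to bound it at the corners. We have
\begin{align*}
F(8/5,R)&=\tfrac{13}8C+\tfrac85-\tfrac R{40}\le2C+\tfrac25,\\
F(C/2,0)&=\tfrac32C+2\le2C+\tfrac25,\\
F(C/2,\kappa)&=2C+2-\kappa-\Big((1-\kappa)\frac C2+\frac{2\kappa}C\Big).
\end{align*}
The expression in parentheses increases with $C$ for $C\ge16/5$. At $C=16/5$ it equals $1.6-0.975\kappa>1$. So $F\le2C+1-\kappa\le\rho C$ at all corners.

\emph{Case 2: $u>C/2$.} No two wasteful jobs share a machine in an optimal schedule. Hence $W\le m$, and~\eqref{eq:crude} gives
\begin{equation}\label{eq:crude2}
S\le C+1+\kappa(u-1).
\end{equation}
We first deal with two situations in which this bound suffices.

If $u_\ell<1$, then by~\eqref{eq:ucC} job $\ell$ completes by $C+2+\kappa(cC-1)$. Since $c(1-\kappa)=\kappa$, this equals $\rho C+2-\kappa(C+1)$, which is at most $\rho C$.

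If $S>2u+1$, then~\eqref{eq:crude2} yields $(2-\kappa)u<C-\kappa$. The number $\frac{1+\kappa}{2-\kappa}=\frac{1+2c}{2+c}$ lies in $[1,c]$. Thus
\[
S+u\le C+1-\kappa+(1+\kappa)u\le C+1-\kappa+cC-\kappa\le\rho C .
\]

From now on assume that $u_\ell\ge1$ and $S\le2u+1$. Call a machine \emph{marked} if it holds an untested predecessor of $\ell$. All predecessors have upper limit at least $1$, so at most $\kappa m$ machines are marked. We bound $Q_i$ from below for each machine.
\begin{itemize}
\item An unmarked machine has $Q_i\ge S-1$. If it holds at most one wasteful job, this follows from~\eqref{eq:start}. Otherwise $Q_i\ge2u\ge S-1$.
\item A marked machine has $Q_i\ge(u+1)/c$. If it holds a wasteful job, then $Q_i\ge u+1$. Otherwise its tested jobs have no excess and keep it busy until at least time $T$, so $Q_i\ge T+1$. By~\eqref{eq:late}, $c(T+1)>(1+1/k)\max\{u,k\}\ge u+1$.
\end{itemize}
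Let $x\in[0,\kappa]$ be the fraction of marked machines. Lemma~\ref{lem:avg} and~\eqref{eq:id} give
\[
C\;\ge\;(1-x)(S-1)+x\,\frac{u+1}{c}\;\ge\;\min\Big\{S-1,\ \frac{S+u}{\rho}\Big\},
\]
where the two terms of the minimum are the values at $x=0$ and $x=\kappa$. So either $S+u\le\rho C$, or $S\le C+1$. In the latter case we are also done unless $u>cC-1$.

Suppose, then, that $u>cC-1$. By~\eqref{eq:late},
\[
T+1>\max\{c^2C-c,\ ck\}\ge\frac{k(c^2C-c)+ck}{k+1}=C .
\]
Take the machine of Lemma~\ref{lem:light}. It holds no wasteful job, because wasteful jobs have size at least $u>C-1$. It is not marked, because otherwise $Q_i\ge T+1>C$. Hence $E_i=0$ and $S\le C$. With~\eqref{eq:ucC} we obtain $S+u\le\rho C$.
\end{proof}

Lemmas~\ref{lem:small}--\ref{lem:early} cover all jobs, and so prove the upper bound.

\begin{theorem}\label{thm:ub}
For every number of machines, the makespan of \CUT\ is at most $\rho_k\cdot\OPT$, where $k=\max\{3,\lceil n_1/m\rceil\}$. In particular, \CUT\ is $(1+2/\sqrt3)$-competitive.
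\end{theorem}

\subsection{Deterministic lower bound}

The adversary brings every machine to a load just below $k$. It varies the sizes slightly from machine to machine, so that the optimum can collect the small gaps and make room for one more job.

\begin{theorem}\label{thm:lb}
Let $k\ge3$ and $m\ge2k^2$. No deterministic algorithm has a competitive ratio below $\rho_k-1/(km)$. This holds even with immediate feedback, and even for $(k-1)m+1$ jobs with a common upper limit.
\end{theorem}
\begin{proof}
All $(k-1)m+1$ jobs have upper limit $u=\sqrt{k(k+1)}$. The adversary gives machine $i\in\{1,\dots,m\}$ a sequence of $k-1$ \emph{slots}. The first two have lengths
\[
x_i=1+\frac{i-1}m\qquad\text{and}\qquad y_i=2-\frac im ,
\]
and the other $k-3$ have length $1$. The lengths lie in $[1,2)$ and sum to $k-1/m$.

A machine is \emph{full} if it holds an untested job or $k-1$ jobs. A job placed on a machine that is not full takes the next slot of that machine. If it is tested, its processing time is the slot length minus $1$. If it is untested, its processing time is $0$. Since $u>k$, a full machine has load at least $k-1/m$.

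There are more jobs than slots, so at some point a job is placed on a full machine. Call the first such job \emph{critical}. Its processing time is $u$ if it is tested and $0$ otherwise. All later jobs get processing time $0$, and we match them to the unused slots. Each non-critical job now has its own slot, whose length is at least the size of the job. It therefore suffices to pack the slots and the critical job.

\emph{Case 1: the critical job is untested.} Its size is $1$, and the algorithm's makespan is at least $k-1/m+u$. For $i<m$, put $y_i$ and $x_{i+1}$ on machine $i$; their sum is $3$. Put $x_1=1$, $y_m=1$ and the critical job on machine $m$. Add $k-3$ unit slots to each machine. This shows $\OPT\le k$, so the ratio is at least
\[
\frac{k-1/m+u}{k}=\rho_k-\frac1{km}.
\]

\emph{Case 2: the critical job is tested.} Its size is $u$, and the algorithm's makespan is at least $k-1/m+1+u$. For $i\le m-k$, put $y_i$, $x_{i+k}$ and $k-3$ unit slots on machine $i$, for a load of $k+(k-1)/m$. The slots that remain are $x_1,\dots,x_k$, $y_{m-k+1},\dots,y_m$ and $k(k-3)$ unit slots. These are $k(k-1)$ slots, each of length at most $1+(k-1)/m$. Put $k$ of them on each of $k-1$ further machines, and put the critical job alone on the last machine. Since
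\[
\frac{k(k-1)}m\le\frac k{2k+1}\le\frac{k}{u+k}=u-k,
\]
all loads are at most $u$. The ratio is at least
\[
\frac{k+1-1/m+u}{u}=\rho_k-\frac1{um}\ge\rho_k-\frac1{km}.\qedhere
\]
\end{proof}

\begin{corollary}
For $m\ge18$, the optimal deterministic competitive ratio with unit tests lies between $1+2/\sqrt3-1/(3m)$ and $1+2/\sqrt3$. In particular, its limit and its supremum over $m$ both equal $1+2/\sqrt3$.
\end{corollary}

\section{Job-Dependent Testing Times}\label{sec:gen}

In this section the test of job $j$ takes a known time $t_j\ge0$, so $q_j=\min\{u_j,t_j+p_j\}$. A wasteful job has $q_j=u_j$ and excess at most $t_j$.

\subsection{An algorithm for short tests}

A simple rule comes close to the factor $2$ when all tests are short compared with the optimum.

\begin{proposition}\label{prop:gen}
Apply list scheduling in order of non-increasing $v_j=u_j-t_j$, and test job $j$ if and only if $v_j>0$. The makespan is at most $2\,\OPT+2t_{\max}$.
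\end{proposition}
\begin{proof}
Untested jobs have no excess. Fix a job $\ell$ and let $v=\max\{v_\ell,0\}$. If $v>C$, neither $\ell$ nor any predecessor is wasteful, so $\ell$ completes by $2C$. Otherwise, each wasteful predecessor $j$ has excess at most $t_j=q_j-v_j\le q_j(1-v/C)$. Averaging over the machines gives $S_\ell\le2C-v$. Job $\ell$ runs for at most $t_\ell+u_\ell\le v+2t_\ell$ time units.
\end{proof}

\subsection{Deterministic lower bound}

With free tests the counting argument of Lemma~\ref{lem:small} fails, and the adversary can reach $\rho_2$. Unlike Theorem~\ref{thm:lb}, the following result uses the fact that a processing time is revealed only when the test ends.

\begin{theorem}\label{thm:gen}
With job-dependent testing times, every deterministic algorithm has competitive ratio at least $1+\sqrt{3/2}-O(1/m)$.
\end{theorem}
\begin{proof}
Let $m$ be large. There are $m+1$ \emph{special} jobs with testing time $1$ and upper limit $u=\sqrt6$. There are also $6m^2$ \emph{fillers} with testing time $0$ and upper limit $20$. Every untested job gets processing time $0$. The optimum will be less than $5$, so we may assume that the algorithm tests all fillers.

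Fillers started before time $1$ get processing time $1/m$. Call a special job \emph{early} if it starts before time $1$. Each machine starts at most one early job, and no test of a special job ends before time~$1$. The adversary can therefore choose between the following cases at time~$1$.

\emph{Case 1: there are at most $m-2$ early jobs.} All remaining fillers get processing time $0$. An early job tested at time $s$ gets processing time $1-s$, so it completes at time $2$. Then each machine starts at most one special job before time $2$, and some special job starts at time $2$ or later. Call the first such job critical, and give it processing time $u$ if it is tested. All other special jobs that are not early get processing time $0$.

To bound the optimum, keep each early job together with the fillers of its machine. Their total size is at most $2$. This leaves $r\ge2$ machines, each with fillers of total size at most $1+1/m$, and $r+1$ special jobs. Remove the fillers from two of these machines. Put the critical job on the first, two special jobs on the second, and one special job on each of the other $r-2$. Spread the removed fillers evenly over the $m-1$ machines without the critical job. This adds at most $3/m$ to each, so their loads are at most $2+4/m$.

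If the critical job is untested, the ratio is at least $(2+u)/(2+4/m)$. If it is tested, then $\OPT=u$ and the ratio is at least $(3+u)/u$. Both bounds are at least $1+\sqrt{3/2}-O(1/m)$.

\emph{Case 2: there are at least $m-1$ early jobs.} Select $m-3$ of them, and give processing time $u$ to those selected jobs that are tested. All other special jobs get processing time $0$. Each selected job has excess at least $1$ and completes before time $Z=u+2$. Fillers started before time $Z$ get processing time $1/m$. There are at most $5m^2$ of these, so some filler starts at time $Z$ or later. The first such filler gets processing time $u+1$, and the rest get $0$. The algorithm's makespan is at least $2u+3$.

The short fillers and the selected jobs run within $[0,Z+1/m]$. Together with the four other special jobs, they have total size at most
\[
m(Z+1/m)-(m-3)+4=m(u+1)+8 .
\]
Put the long filler alone on one machine, the selected jobs on $m-3$ further machines, and the other four special jobs in pairs on the last two. Add the short fillers greedily to the $m-1$ machines without the long filler. This shows $\OPT\le u+1+O(1/m)$. The ratio is at least $2+1/(u+1)-O(1/m)$, and $2+1/(u+1)>2.28>1+\sqrt{3/2}$.
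\end{proof}

\section{Conclusion}

We have determined the deterministic competitive ratio of non-preemptive makespan scheduling with unit tests on many identical machines, both in the worst case and for every load $k\ge3$. With test-preemption the limiting ratio is $2$~\cite{AE21}. Without it the ratio is $1+2/\sqrt3$ for unit tests, and at least $1+\sqrt{3/2}$ for job-dependent tests.

The main remaining question is whether $1+\sqrt{3/2}$ is tight for job-dependent tests. By Proposition~\ref{prop:gen}, a larger lower bound would need tests whose length is a constant fraction of the optimum. The exact ratios for small fixed $m\ge2$ are also open. So is the randomized ratio, since the adversary of Theorem~\ref{thm:lb} depends on seeing where each job is placed.

\begin{thebibliography}{99}
\bibitem{AE20} S.~Albers and A.~Eckl. Explorable uncertainty in scheduling with non-uniform testing times. In \emph{WAOA}, 2020. arXiv:2009.13316.
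\bibitem{AE21} S.~Albers and A.~Eckl. Scheduling with testing on multiple identical parallel machines. In \emph{WADS}, 2021. arXiv:2105.02052.
\bibitem{BS} F.~Buld and A.~S. Schulz. Scheduling with testing: Competitive algorithms for minimizing the total weighted completion time in the adversarial model. arXiv:2606.25166, 2026.
\bibitem{DEL} K.~Dogeas, T.~Erlebach, and Y.-C. Liang. Scheduling with obligatory tests. In \emph{ESA}, 2024. arXiv:2406.16734.
\bibitem{DEMM} C.~D\"urr, T.~Erlebach, N.~Megow, and J.~Mei\ss{}ner. An adversarial model for scheduling with testing. \emph{Algorithmica}, 82:3630--3675, 2020. arXiv:1709.02592.
\bibitem{GCLW} M.~Gong, Z.-Z. Chen, G.~Lin, and L.~Wang. Randomized algorithms for fully online multiprocessor scheduling with testing. arXiv:2305.01605, 2023.
\bibitem{GFL} M.~Gong, J.~Fan, G.~Lin, et al. Multiprocessor scheduling with testing: Improved online algorithms and numerical experiments. \emph{Journal of Scheduling}, 2025. The bounds are quoted as reported in~\cite{GCLW}.
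\bibitem{GL} M.~Gong and G.~Lin. Improved approximation algorithms for multiprocessor scheduling with testing. In \emph{IJTCS-FAW}, 2021.
\bibitem{Gra} R.~L. Graham. Bounds for certain multiprocessing anomalies. \emph{Bell System Technical Journal}, 45:1563--1581, 1966.
\bibitem{Kah} S.~Kahan. A model for data in motion. In \emph{STOC}, 1991.
\bibitem{LMS} R.~Levi, T.~Magnanti, and Y.~Shaposhnik. Scheduling with testing. \emph{Management Science}, 65:776--793, 2019.
\bibitem{LL} K.-C. Liang and Y.-C. Liang. Hardness of obligatory-test scheduling on multiple machines. arXiv:2606.02029, 2026.
\bibitem{Roz} V.~Rozho\v{n}. Test or run? Scheduling jobs of unknown length. arXiv:2608.30911, 2026.
\bibitem{SWW} D.~B. Shmoys, J.~Wein, and D.~P. Williamson. Scheduling parallel machines on-line. \emph{SIAM Journal on Computing}, 24:1313--1331, 1995.
\end{thebibliography}

\end{document}
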